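# Integrable quasi two and three dimensional quantum spin models are twisted chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-½ models in dimension $d\ge2$ with nonvanishing correlated exchange and arbitrary multi-spin Ising interactions of finite range. Charges are taken to be local, to conserve the magnetization and to share the translation symmetry of the model. A translation invariant model with nearest neighbour exchange has a charge besides the energy and the magnetization if and only if it is a twist of decoupled integrable chains. Exchange in two independent directions, of any finite range, always excludes such a charge. When the couplings vary from chain to chain, integrable arrays with a common one-magnon bandwidth are twists of decoupled ladders of bounded width.

&nbsp;

Kundu [1] built integrable spin models in two and three dimensions by applying a Reshetikhin twist [2] to parallel $XXZ$ chains. He solved them by a diagonal unitary transformation of the kind used by Schulz and Shastry [3]. Related multi-chain models appear in [4,5], and Li and Batchelor [6] have recently given a construction of this type for clock chains on arbitrary transverse graphs. For Hubbard and $XXZ$ type chains, Osterloh, Amico and Eckern [7] determined which hopping phases such a transformation can remove. These works leave open whether other couplings give integrable models of a more truly higher dimensional kind, a hope expressed at the end of [1].

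In the opposite direction, local charges have been excluded for the nearest neighbour $XY$, $XYZ$ and quantum Ising models in $d\ge2$ [8,9], and for models that pass Hokkyo's test [10]. They are also absent for almost every member of an analytic family containing one model without them [11]. That result does not locate the exceptional members, among which are the models of [1].

Here we prove the converse of Kundu's construction. In a class allowing interactions of any finite range among any number of spins, the integrable members are exactly the twisted arrays of integrable chains. No $R$-matrix or Bethe ansatz is assumed, and no coupling needs to be small or generic. The guiding idea, that an extra charge constrains scattering, is that of Coleman and Mandula [12], and one step makes rigorous in our setting the wave packet argument of Shankar, Witten and Parke [13].

Write the sites of $\mathbb Z^d$ as $x=(j,\alpha)$, where $\alpha\in\mathbb Z^{d-1}$ labels a chain, and put $e=(1,0,\dots,0)$. Distances are taken in the maximum norm. An up spin is a magnon, $n_x=\sigma^+_x\sigma^-_x$, and $|c\rangle$ is the state with magnons on the finite set $c$. The total magnon number is $N$, and the number on chain $\alpha$ is $N_\alpha$.

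A *local operator* is a sum, invariant under translation by $e$,

$$X=\sum_{|S|=|S'|\ge1}X(S,S')\prod_{x\in S}\sigma^+_x\prod_{y\in S'}\sigma^-_y ,\tag{1}$$

in which the diameter of $S\cup S'$ is bounded. The bound is its *range*. Up to a constant, every finite range interaction with this invariance that conserves $N$ has the form (1). The terms with $|S|=n$ make up the $n$-body part. If the lower parts vanish, then $X(S,S')=\langle S|X|S'\rangle$ for $|S|=n$, so $X$ is determined by its action on the states $|c\rangle$.

We call $X$ *homogeneous* if it is invariant under all translations. For a set $\mathcal L$ of chains, $X|_{\mathcal L}$ is the sum of the terms of (1) supported in $\mathcal L$. A *charge* is a Hermitian local operator commuting with the Hamiltonian.

Our Hamiltonians are the Hermitian local operators, of some range $R$, of the form

$$H=\sum_x\sum_{v\in D}t_{x,v}\,\sigma^+_{x+v}\sigma^-_x+\sum_xu_x .\tag{2}$$

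Here $D=-D$ is a nonempty finite set of nonzero vectors, and $u_x$ is any real function of nearby $\sigma^3$'s. The amplitude $t_{x,v}$ is any **nowhere vanishing** complex function of nearby $\sigma^3_y$ with $y\ne x,x+v$. When $D=\{\pm e\}$ we call $H$ an *array*. All the models of [1] are arrays.

A *twist* is a diagonal unitary

$$G=\exp i\Big[\sum_{j,\alpha}\phi_\alpha\, j\,n_{j,\alpha}+\tfrac12\sum_{\alpha,\beta}\theta_{\alpha\beta}\sum_{j,l}\operatorname{sgn}(l-j)\,n_{j,\alpha}n_{l,\beta}+F\Big].\tag{3}$$

The parameters are real, $\theta_{\alpha\beta}=-\theta_{\beta\alpha}$ vanishes for large $|\alpha-\beta|$, and $F$ is a real diagonal local operator. The twist is homogeneous if $\phi$, $\theta$ and $F$ are translation invariant. Conjugation by $G$ fixes diagonal terms and multiplies $\sigma^+_{j+1,\alpha}\sigma^-_{j,\alpha}$ by

$$\exp i\Big[\phi_\alpha-\sum_\beta\theta_{\alpha\beta}(n_{j,\beta}+n_{j+1,\beta})+\delta F\Big],\tag{4}$$

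where $\delta F$ is the change of $F$ in the hop. In [1], $\theta$ joins adjacent chains and $F$ is an Ising coupling on the rungs.

If a term of (1) conserves every $N_\alpha$, distant magnons contribute equally to (3) before and after it acts. A twist therefore maps local operators conserving all $N_\alpha$ to operators of the same kind.

We call a homogeneous $H$ *integrable* if it has a homogeneous charge outside the span of $N$ and $H$. Only one such charge is required.

**Theorem 1.** *Let $d\ge2$ and let $H$ be homogeneous and of the form (2).*

*(a) If $D$ contains two non-parallel vectors, $H$ is not integrable.*

*(b) An array $H$ is integrable if and only if the single chain $H|_\alpha$ is integrable and*

$$H=G\Big(\sum_\alpha H|_\alpha\Big)G^{-1}$$

*for a homogeneous twist $G$. Its homogeneous charges are then exactly the operators $G(\sum_\alpha Q_\alpha)G^{-1}$, where the $Q_\alpha$ are copies of a charge of the single chain.*

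If the vectors of $D$ are primitive, a change of lattice basis puts $H$ in case (a) or (b). This covers nearest neighbour exchange on every Bravais lattice.

The simplest illustration is the two dimensional model

$$H=\sum_{j,m}\Big[\big(t_{j,m}\sigma^+_{j+1,m}\sigma^-_{j,m}+J_\perp\sigma^+_{j,m+1}\sigma^-_{j,m}+{\rm h.c.}\big)+\Delta\sigma^3_{j,m}\sigma^3_{j+1,m}+\Delta_\perp\sigma^3_{j,m}\sigma^3_{j,m+1}\Big],$$

where the $t_{j,m}$ are translates of any nonvanishing function of finitely many $\sigma^3$'s on other chains. Its single chains are $XXZ$ chains. By Theorem 1 it is integrable exactly when $J_\perp=\Delta_\perp=0$ and $t_{j,m}$ is a constant times the phase (4) of a homogeneous twist.

The couplings in [1] may depend on the chain, and we treat this case too. Let $Q$ be a charge of an array that conserves every $N_\alpha$. Let $\varepsilon_\alpha(k)$ and $q_\alpha(k)$ be the eigenvalues of $H$ and $Q$ on the one-magnon wave $e^{ikj}$ in chain $\alpha$. We call $Q$ a *higher charge* if, for every $\alpha$, $q_\alpha$ lies outside the span of $1$ and $\varepsilon_\alpha$.

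**Theorem 2.** *Let $H$ be an array in which the hopping amplitude of a lone magnon has the same modulus on all chains. If $H$ has a higher charge $Q$, the chains can be partitioned into ladders $\mathcal L$ of transverse diameter at most $R$ so that, for a twist $G$,*

$$H=G\Big(\sum_{\mathcal L}H|_{\mathcal L}\Big)G^{-1},\qquad Q=G\Big(\sum_{\mathcal L}Q|_{\mathcal L}\Big)G^{-1}.\tag{5}$$

Ladders do occur. Two $XX$ chains with an Ising coupling on the rungs form the Hubbard model, which has higher charges [14].

We begin the proofs by removing the centre of mass motion algebraically. There are two settings.

- For homogeneous operators, put $\Gamma=\mathbb Z^d$ and let a *sector* consist of the configurations with given $N$.
- For arrays, and operators conserving all $N_\alpha$, put $\Gamma=\mathbb Ze$ and let a sector consist of the configurations with given numbers $N_\alpha$.

The group $\Gamma$ acts freely on nonempty configurations. Choose one configuration in each orbit. A $\Gamma$-invariant local operator then becomes a matrix indexed by orbits, whose entries are Laurent polynomials in the generators $T$ of $\Gamma$.

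We regard the entries as elements of the field $\mathbb F=\mathbb C(T)$, with adjoints defined using $T^\dagger=T^{-1}$. All our matrices have finitely many nonzero entries in each row and column, and they act on finitely supported vectors. A matrix is *finite* if it has finitely many nonzero entries in all. A local operator with no parts below the $n$-body part has a finite matrix in each $n$-magnon sector.

**Lemma 1.** *In a sector with at least two magnons, $H$ has no nonzero invariant subspace of finite dimension over $\mathbb F$. Hence $p(H)$ is injective for every nonzero polynomial $p$ over $\mathbb F$. Moreover, in either setting, a local operator with no one-body part that commutes with $H$ on states with at most $m$ magnons vanishes on those states.*

*Proof.* Suppose such a subspace exists. Clearing denominators gives a finitely supported state $\varphi\ne0$ such that all $H^\ell\varphi$ are supported on configurations of bounded diameter.

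Take a real linear form $\lambda$ that is injective on $\mathbb Z^d$, and let $v$ maximize it on $D$. List the magnons of each configuration by decreasing $\lambda$, and order the configurations lexicographically. The largest configuration in $H\varphi$ arises in just one way: the first magnon of the largest configuration in $\varphi$ hops by $v$. This hop is allowed and has nonzero amplitude. On iterating, one magnon moves away while the others stay fixed, which contradicts the bound on the diameter.

A nonzero vector killed by $p(H)$ would generate a finite dimensional invariant subspace, so $p(H)$ is injective. For the last assertion, suppose the lowest nonzero part is the $n$-body part, with $2\le n\le m$. In each $n$-magnon sector the matrix is finite and commutes with $H$. Its image is a finite dimensional invariant subspace, hence zero, a contradiction. ∎

The next lemma is the main tool. It says that a finite perturbation which preserves an independent second conservation law is a change of basis. An analytic relative is Voiculescu's result on trivial scattering for commuting tuples [15], which we do not use.

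**Lemma 2.** *Let $(H,Q)$ and $(H_0,Q_0)$ be commuting pairs of Hermitian matrices over $\mathbb F$, acting on spaces $M$ and $M_0$. Let $J:M_0\to M$ be a matrix for which*

$$V=HJ-JH_0,\qquad W=QJ-JQ_0,\qquad J^\dagger J-1,\qquad JJ^\dagger-1$$

*are finite. Suppose that $p(H)$ and $p(H_0,Q_0)$ are injective for all nonzero polynomials over $\mathbb F$ in one and two variables respectively. Then there is a unitary $U$ with $U-J$ finite and $HU=UH_0$.*

*Proof.* Expanding $HQJ-JH_0Q_0$ in two ways gives

$$QV-VQ_0=HW-WH_0.\tag{6}$$

The finite matrices form the space $M\otimes_{\mathbb F}M_0'$, where $M_0'$ consists of the finitely supported rows. By taking adjoints, right multiplication by $p(H_0,Q_0)$ is injective on $M'_0$ for $p\neq0$.

Let a variable $\xi$ act as $H$ on $M$ and as $H_0$ on $M_0'$. The quotient of the finite matrices by those of the form $HX-XH_0$, with $X$ finite, is $M\otimes_{\mathbb F[\xi]}M_0'$. Both factors are torsion free over the principal ideal domain $\mathbb F[\xi]$, hence flat. Their tensor product is therefore torsion free, and it embeds in the tensor product of their extensions to the field $\mathbb F(\xi)$.

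Write the image of $V$ there as $\sum_{i=1}^r m_i\otimes m_i'$, with both families linearly independent over $\mathbb F(\xi)$. By (6),

$$\sum_iQm_i\otimes m_i'=\sum_im_i\otimes m_i'Q_0 .$$

Applying functionals dual to the $m_i$ shows that the span of the $m_i'$ is invariant under $Q_0$. If $r>0$, the characteristic polynomial of $Q_0$ on this span gives, after clearing denominators, a nonzero $p(H_0,Q_0)$ that kills a nonzero row. Hence $r=0$.

Thus $V=XH_0-HX$ for a finite $X$, and $U=J+X$ satisfies $HU=UH_0$. The finite matrix $U^\dagger U-1$ commutes with $H_0$. Its image is killed by a nonzero polynomial in $H_0$, so it vanishes. The same argument with $H$ gives $UU^\dagger=1$. ∎

*Proof of Theorem 1(a).* Let $Q$ be a homogeneous charge, and let $\varepsilon(k)$ and $q(k)$ be the one-magnon dispersions of $H$ and $Q$. We first show that the vectors

$$\nabla\varepsilon(k)-\nabla\varepsilon(k'),\qquad \nabla q(k)-\nabla q(k')\tag{7}$$

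are linearly dependent for all $k,k'$.

Otherwise the map $(k,k')\mapsto(k+k',\ \varepsilon(k)+\varepsilon(k'),\ q(k)+q(k'))$ has rank $d+2$ somewhere. Its last two components are then algebraically independent over $\mathbb F$. Let $H_0,Q_0$ describe two free bosons with dispersions $\varepsilon,q$. They act on symmetric trigonometric polynomials as multiplication by these two components, so every nonzero $p(H_0,Q_0)$ is injective.

Let $J$ map the boson states to the two-magnon sector by deleting the one doubly occupied orbit. By Lemmas 1 and 2 there is a unitary $U$ with $U-J$ finite. Take a finite set of $m$ boson orbits that includes the deleted orbit and all indices of nonzero entries of $U-J$. Then $U$ maps their span into a space of dimension $m-1$. This contradicts $U^\dagger U=1$, and proves the dependence of (7).

The values of $\nabla\varepsilon$ do not lie on a line. Such a line would contain their mean $0$, and the Fourier coefficients would then force all vectors of $D$ to be parallel. Choose $k_1,k_2,k_3$ for which the $\nabla\varepsilon(k_i)$ form a nondegenerate triangle.

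By (7), each difference $\nabla q(k_i)-\nabla q(k_j)$ is a multiple of the corresponding side. Summing round the triangle shows that the three multipliers equal a common $a$. So $g=\nabla q-a\nabla\varepsilon-b$ vanishes at all three points, for some constant vector $b$. If $g(k)\ne0$, then (7) puts all three vertices on the line through $\nabla\varepsilon(k)$ with direction $g(k)$, which is impossible. Hence $g=0$, and averaging gives $b=0$.

It follows that $Q-aH-a'N$ has no one-body part for some constant $a'$. It vanishes by Lemma 1. ∎

We turn to Theorem 2. Rescale $H$, apply a twist containing only the $\phi_\alpha$, and subtract a combination of the $N_\alpha$. We may then assume that a lone magnon has $\varepsilon(k)=2\cos k$ on every chain. These operations do not affect the validity of (5).

Consider two magnons at positions $x_\alpha,x_\beta$ on different chains, and put $r=x_\beta-x_\alpha$. Let $g_r$ be the amplitude for $r\to r+1$ by a hop on chain $\alpha$, let $h_r$ be that for a hop on chain $\beta$, and let $u_r$ be the diagonal energy. For the wave function $e^{iK(x_\alpha+x_\beta)/2}\chi_r$ the eigenvalue equation is

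$$w_{r-1}\chi_{r-1}+u_r\chi_r+\bar w_r\chi_{r+1}=w(\zeta+\zeta^{-1})\chi_r,\qquad w_r=g_re^{iK/2}+h_re^{-iK/2}.\tag{8}$$

Here $K=k_1+k_2$, $\zeta=e^{i(k_2-k_1)/2}$ and $w=2\cos(K/2)$. For large $|r|$ we have $w_r=w$ and $u_r=0$. Call the real momenta *generic* if $\sin k_1\ne\sin k_2$ and all $w_r\neq0$. The solutions then form a two dimensional space, with

$$\chi_r=A_{\alpha\beta}\zeta^r+B_{\beta\alpha}\zeta^{-r}\quad(r\gg0),\qquad \chi_r=B_{\alpha\beta}\zeta^r+A_{\beta\alpha}\zeta^{-r}\quad(r\ll0).\tag{9}$$

The two indices name the chains carrying $k_1$ and $k_2$. The $A$'s belong to waves with $k_1$ on the left, and the $B$'s to waves with $k_1$ on the right.

The current $\operatorname{Im}(\bar w_r\bar\chi_r\chi_{r+1})$ is independent of $r$, which gives $\|A\|=\|B\|$. Hence $A$ parametrizes the solutions, and $B=\mathsf S(k_1,k_2)A$ for a unitary $2\times2$ matrix $\mathsf S$ that is rational in $e^{ik_1/2},e^{ik_2/2}$. Its diagonal entries, the transmission amplitudes, are nonzero, since a solution vanishing on one tail vanishes everywhere. We say that $\alpha$ and $\beta$ *reflect* if the off-diagonal entries, which have equal moduli, are not identically zero. Chains more than $R$ apart do not reflect.

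**Lemma 3.** *If $\alpha$ and $\beta$ reflect, $q_\alpha-q_\beta$ is constant. If they do not, then $u_r=0$ and $g_r=h_r=e^{i(\gamma_{r+1}-\gamma_r)}$ for a real sequence with $\gamma_r=\theta_{\alpha\beta}\operatorname{sgn}r$ for $|r|>R$.*

*Proof.* The charge $Q$ preserves the solution space. It multiplies the amplitudes with indices $\alpha\beta$ by $q_\alpha(k_1)+q_\beta(k_2)$, and the other two by $q_\beta(k_1)+q_\alpha(k_2)$. These numbers must agree wherever $\mathsf S$ is not diagonal. This proves the first assertion.

Suppose there is no reflection. Fix $K\in(-\pi,\pi)$ with all $w_r\ne0$, and change the phases of the $\chi_r$ so that (8) becomes

$$b_r\chi_{r+1}=(\zeta+\zeta^{-1}-a_r)\chi_r-b_{r-1}\chi_{r-1},\qquad b_r=|w_r|/w,\quad a_r=u_r/w.$$

Take the solution equal to $\zeta^r$ for $r\ll0$. Each $\chi_r$ is a Laurent polynomial in $\zeta$, and we call its lowest exponent $\ell_r$. Absence of reflection gives $\chi_{r+1}=\zeta\chi_r$ for large $r$, so $\ell_r$ eventually increases. But once $\ell_r\le\ell_{r-1}$, the recursion lowers the exponent at every later step. So this inequality never holds.

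Suppose $s$ is the first index with $(a_s,b_s)\ne(0,1)$. If $a_s\ne0$, then $\ell_{s+1}=s=\ell_s$. If $a_s=0$, then $\ell_{s+1}=s+1$, while $b_{s+1}\chi_{s+2}$ contains $(b_s^{-1}-b_s)\zeta^s$, so $\ell_{s+2}=s$. Both cases are excluded.

Thus $u_r=0$ and $|w_r|^2=2+2\cos K$ for all but finitely many $K$. Comparing coefficients gives $g_r\bar h_r=1$ and $|g_r|^2+|h_r|^2=2$, so $g_r=h_r$ has modulus one. Summing the phases and adding a suitable constant gives $\gamma_r$. ∎

The transverse geometry enters through the following consequence of the Yang–Baxter equation, which we derive from the existence of $Q$.

**Lemma 4.** *Let $a,b,c$ be distinct chains. If $a,b$ reflect and $b,c$ reflect, then $a,c$ reflect.*

*Proof.* Put one magnon on each of the three chains. Then $H$ and $Q$ are commuting bounded self-adjoint operators on $\ell^2(\mathbb Z^3)$. By Lemma 3 we may subtract constants and assume $q_a=q_b=q_c=q$. For each pair of these chains, every solution (9) is then also an eigenfunction of $Q$, with eigenvalue $q(k_1)+q(k_2)$.

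The functions $1,\varepsilon',q'$ are linearly independent, because $Q$ is a higher charge and derivatives have zero mean. So on a dense open set of triples $k^0$, all pairs of momenta are generic and the three vectors $(1,\varepsilon'(k^0_i),q'(k^0_i))$ are independent. Fix such a triple, and a small neighbourhood $O$ whose permuted copies are disjoint.

Let $\pi$ run over the six assignments of chains to the three momenta. For $f\in C_c^\infty(O;\mathbb C^6)$ and $s=(s_1,s_2)\in\mathbb R^2$ define

$$\Phi_f(s)(x)=\sum_\pi\int d^3k\,f_\pi(k)\exp i\sum_{i=1}^3\big[k_ix_{\pi(i)}-s_1\varepsilon(k_i)-s_2q(k_i)\big],\tag{10}$$

and put $\Omega(s)f=e^{i(s_1H+s_2Q)}\Phi_f(s)$. By Parseval's identity, $\|\Omega(s)f\|=(2\pi)^{3/2}\|f\|$.

The packets are centred at $X_i(s)=s_1\varepsilon'(k_i^0)+s_2q'(k_i^0)$. The map from $s$ to the differences of the $X_i$ is a linear isomorphism. As $s$ goes round the unit circle, the $X_i$ therefore pass through all six orderings, one transposition at a time.

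Take an arc from $s$ to $s'$ joining the interiors of two adjacent orderings, along which $X_i<X_j$ changes to $X_i>X_j$. Let $\mathsf S_{ij}$ act as $\mathsf S(k_i,k_j)$ on the chain labels of these two momenta. We claim that

$$\|\Omega(Ls)f-\Omega(Ls')\mathsf S_{ij}f\|\to0\qquad(L\to\infty).\tag{11}$$

Let $l$ be the third index. Choose $\delta>0$ so that $X_l$ stays more than $3\delta$ from $X_i$ and $X_j$ on the arc, and $|X_i-X_j|>3\delta$ at its ends. Take $O$ so small that replacing $k^0$ by any $k\in O$ changes each centre by less than $\delta/2$ on the unit circle.

For each choice of the chain carrying $k_l$, replace the plane waves of the other two magnons in (10) by the exact solution (9) whose $A$-amplitudes are given by $f$. Call the sum $\Psi$. It has the form (10) with coefficients $c_\pi(k,x)$, which range over a finite subset of $C_c^\infty(O)$ as $x$ varies. They equal $f_\pi$ for $x_{\pi(i)}\ll x_{\pi(j)}$, and $(\mathsf S_{ij}f)_\pi$ for $x_{\pi(i)}\gg x_{\pi(j)}$.

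Let $\tilde s$ lie on the arc. Outside the region where $|x_{\pi(m)}-LX_m(\tilde s)|\le\delta L$ for $m=1,2,3$, repeated integration by parts bounds the term $\pi$ of $\Psi(L\tilde s)$ by $C_p(L+|x|)^{-p}$. This holds for every $p$, uniformly on the arc, and has two consequences.

First, at the two ends $\Psi$ differs in norm by $O(L^{-2})$ from $\Phi_f(Ls)$ and $\Phi_{\mathsf S_{ij}f}(Ls')$ respectively.

Second, $(i\partial_{s_1}-H)\Psi$ and $(i\partial_{s_2}-Q)\Psi$ have norm $O(L^{-2})$ on the dilated arc. Indeed, they arise only from configurations in which the magnon carrying $k_l$ is within interaction range of another magnon.

Since $H$ and $Q$ commute, the $s$-gradient of $e^{i(s_1H+s_2Q)}\Psi$ is then $O(L^{-2})$. Integration along the dilated arc, whose length is $O(L)$, proves (11).

Start from the ordering $X_1<X_2<X_3$, and apply (11) along each of the two half circles from $s$ to $-s$. As $\Omega(-Ls)$ is a fixed multiple of an isometry, we obtain on $O$

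$$\mathsf S_{23}\mathsf S_{13}\mathsf S_{12}=\mathsf S_{12}\mathsf S_{13}\mathsf S_{23}.\tag{12}$$

Suppose $a,c$ do not reflect, and take the entry of (12) from the assignment $(a,b,c)$ to $(c,a,b)$. On the left the only possible path is

$$(a,b,c)\to(b,a,c)\to(c,a,b)\to(c,a,b).$$

Its weight is the product of an $ab$ reflection, a $bc$ reflection and a transmission amplitude. This is nonzero on a dense open set.

On the right, the last step acts on the labels $c,a$ and cannot exchange them. So the second momentum must carry $a$ already after the first step $\mathsf S_{23}$. But that step leaves $a$ with the first momentum. The entry on the right is zero, a contradiction. ∎

Thus "equal or reflecting" is an equivalence relation on chains. Its classes have diameter at most $R$, and they are the ladders of Theorem 2. Lemma 3 decouples them on two-magnon states. Two more lemmas extend this to any number of magnons.

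**Lemma 5.** *For an array normalized as above with a higher charge $Q$, and a sector with $n\ge3$ magnons, $p(H,Q)$ is injective for every nonzero polynomial $p$ over $\mathbb F$.*

*Proof.* Clear denominators, so that $p=p(T,\xi,\eta)$ is a complex polynomial in $T^{\pm1},\xi,\eta$. For a sector with magnons on chains $\alpha_1,\dots,\alpha_n$, define its symbol

$$\hat p(k)=p\Big(e^{-i\sum k_i},\ \sum\varepsilon(k_i),\ \sum q_{\alpha_i}(k_i)\Big).$$

Each curve $(1,\varepsilon',q_\alpha')$ spans $\mathbb R^3$. For $n\ge3$ the three sums therefore have a Jacobian of rank three somewhere, and $\hat p\equiv0$ only if $p=0$. It suffices to prove, for all $n\geq1$, that $P=p(T,H,Q)$ is zero when $\hat p\equiv0$ and is injective otherwise.

Both statements are clear for $n=1$, and the first is clear for $n\ge3$. If $n=2$ and $\hat p\equiv0$, then $P$ vanishes on widely separated magnons. It is then a finite matrix commuting with $H$, and is zero by Lemma 1.

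We prove injectivity by induction on $n$. Let magnon $n$ be the rightmost on its chain. Write a state as $\sum_jz^j\varphi_j$, where $j$ is the position of this magnon and $\varphi_j$ is a state of the others. Choose $\rho$ so that $P$ moves no magnon by more than $\rho$. When magnon $n$ is far to the right of the others, $P$ acts as $\sum_mz^mp_m(T,H,Q)$, with $p_m$ acting on the other $n-1$ magnons and defined by

$$p\big(zT,\ \varepsilon(k)+\xi,\ q_{\alpha_n}(k)+\eta\big)=\sum_mz^mp_m(T,\xi,\eta),\qquad z=e^{-ik}.$$

Enlarge $\rho$ so that only $|m|\le\rho$ occur. Let $m$ be the largest index with $\hat p_m\not\equiv0$. Then $p_m(T,H,Q)$ is injective by induction, and the operators with larger index vanish.

Let $\varphi\ne0$ be finitely supported, with highest power $z^{j_0}$, and put $\psi=H^\ell\varphi$ and $j_1=j_0+\ell$. Since the amplitudes never vanish, the highest coefficient $\psi_{j_1}$ is nonzero. In the coefficients $\psi_j$ with $j\ge j_1-2\rho$, the other magnons have made at most $2\rho$ hops. For large $\ell$ they are therefore far from magnon $n$. Only these coefficients contribute to $(P\psi)_{j_1+m}$, and so

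$$(H^\ell P\varphi)_{j_1+m}=(P\psi)_{j_1+m}=p_m(T,H,Q)\psi_{j_1}\ne0 .$$

Hence $P\varphi\neq0$. ∎

**Lemma 6.** *Let $H'$ and $H_0$ be normalized arrays with higher charges $Q'$ and $Q_0$. Suppose $H'-H_0$ and $Q'-Q_0$ are finite in a sector with $n\ge3$ magnons. Then in this sector $H'=UH_0U^{-1}$ for a unique diagonal $U$ whose entries are complex numbers of modulus one, equal to $1$ on all but finitely many orbits.*

*Proof.* Lemmas 1, 2 and 5, with $J=1$, give a unitary $U$ with $U-1$ finite and $H'U=UH_0$.

Label the magnons in a fixed order along each chain, with magnon $n$ the rightmost on its chain. Orbits become points of $\mathbb Z^n/\mathbb Z(1,\dots,1)$. For $n\ge3$ the $2n$ steps $\pm e_i$ are distinct and nonzero in this lattice. Choose a linear form $\lambda(x)=\sum\lambda_ix_i$ with $\sum\lambda_i=0$ that is injective on the lattice and has $\lambda_n>|\lambda_i|$ for $i<n$. A generic small perturbation of $(-1,\dots,-1,n-1)$ within $\sum\lambda_i=0$ will do.

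Suppose the maximum of $\lambda(x)-\lambda(y)$ over the nonzero entries $U(x,y)$ is positive. Among the finitely many maximizing pairs, take the one with the largest $\lambda(y)$. The step $e_n$ is always allowed, and it raises $\lambda$ more than any other step. Hence

$$(H'U)(x+e_n,y)=H'(x+e_n,x)\,U(x,y)\ne0,$$

$$(UH_0)(x+e_n,y)=U(x+e_n,y+e_n)\,H_0(y+e_n,y)=0.$$

This contradiction shows that $U(x,y)\ne0$ implies $\lambda(x)\le\lambda(y)$. The same argument applies to $U^\dagger$, since $H_0U^\dagger=U^\dagger H'$. So $U$ is diagonal.

For each hop, the entries of $H'$ and $H_0$ are nonzero complex multiples of the same power of $T$. The ratio of the entries of $U$ at its two ends is therefore a prescribed complex number. The sector is connected by hops, and $U=1$ on all but finitely many of its infinitely many orbits. So the entries are uniquely determined complex numbers, and unitarity gives their modulus. ∎

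*Proof of Theorem 2.* Put $H_0=\sum_{\mathcal L}H|_{\mathcal L}$ and $Q_0=\sum_{\mathcal L}Q|_{\mathcal L}$. The operators $H|_{\mathcal L}$ and $Q|_{\mathcal L}$ commute, because they give the action of $H$ and $Q$ when all magnons lie in $\mathcal L$. So $H_0$ is an array of range $R$ with higher charge $Q_0$.

We construct twists

$$G_n|c\rangle=\exp\Big(i\sum_{S\subset c,\ 2\le|S|\le n}\gamma(S)\Big)|c\rangle$$

such that $G_n^{-1}HG_n=H_0$ on states with at most $n$ magnons. For $n=2$, take $\gamma$ from Lemma 3 on pairs in different ladders, and $\gamma=0$ on pairs in one ladder. On chains more than $R$ apart we choose $\gamma=0$.

Let $n\ge3$, and put $H'=G_{n-1}^{-1}HG_{n-1}$ and $Q'=G_{n-1}^{-1}QG_{n-1}$. On states with fewer than $n$ magnons $H'=H_0$. Lemma 1, applied to $Q'-Q_0$, shows that $Q'=Q_0$ there too. Both differences are thus finite in every $n$-magnon sector. Define $e^{i\gamma(S)}$, for $|S|=n$, to be the entry of the matrix $U$ of Lemma 6. This gives the required identity on $n$ magnons.

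It remains to bound the range of $\gamma$ uniformly. Let $c$ avoid $x$ and $x+e$, with $|c|<n$. Comparing the amplitudes $t$ of $H$ and $t^0$ of $H_0$ gives

$$\exp\Big(i\sum_{S\subset c}\big[\gamma(S\cup\{x+e\})-\gamma(S\cup\{x\})\big]\Big)=\frac{t_{x,e}(c)}{t^0_{x,e}(c)},\tag{13}$$

with $\gamma=0$ on single sites. The right side depends only on the part of $c$ within distance $R$ of $x$. By Möbius inversion, the bracket vanishes modulo $2\pi$ whenever $S$ has a site farther than $R$ from $x$.

Now take a set of $n$ sites with diameter greater than $2R$, and a site $x$ in it with the largest coordinate $j$. Some other site of the set is farther than $R$ from $x$. We can therefore move $x$ to the right indefinitely without changing $e^{i\gamma}$. Since $e^{i\gamma}=1$ on all but finitely many orbits of the sector, it equals $1$ on the original set.

We may thus take $\gamma(S)=0$ when $|S|\ge3$ and $S$ has diameter greater than $2R$. So $G_n$ is a twist, and it is independent of $n$ for $n\ge(2R+1)^d$. This final twist $G$ gives the first equation of (5). The second follows from Lemma 1. ∎

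*Proof of Theorem 1(b).* If $H$ has the stated form, each charge of the single chain gives the stated charge of $H$, since a twist preserves its locality. This proves sufficiency.

For the converse, normalize $H$ as before and let $Q$ be a homogeneous charge. We first show that $Q$ conserves every $N_\alpha$. Split it into components according to the change they produce in these numbers. Each component commutes with $H$.

Suppose the one-body part moves a magnon from chain $\alpha$ to chain $\alpha+\mu$, with $\mu\neq0$. Writing $z^j$ for position $j$, this move acts as multiplication by a Laurent polynomial $f(z)\ne0$. Compose the components that carry one magnon successively through the chains $0,\mu,\dots,\ell\mu$, where $|\ell\mu|>R$. The result $Y$ commutes with $H$ and $T$. It maps the sector with two magnons on chain $0$ to a sector of two noninteracting magnons. In the latter, states are Laurent polynomials in $z_1,z_2$, with $T=z_1z_2$, and $H$ is multiplication by $E=(z_1+z_2)(1+T^{-1})$.

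Let $y_r$ be the image under $Y$ of the state with magnons at positions $0$ and $r\ge1$. In the first sector $H$ is tridiagonal in $r$, with nonzero off-diagonal entries in $\mathbb F$. Hence $y_r=P_{r-1}(E)y_1$, where $P_{r-1}\in\mathbb F[E]$ has degree $r-1$.

For large $r$ only one-body parts act, so $y_r=f(z_1)^\ell C_r$ with $C_r=z_1^r+z_2^r$. The recursion $C_{r+1}=(z_1+z_2)C_r-TC_{r-1}$, with $C_0=2$, shows that $C_r\in\mathbb F[E]$ has degree $r$ and is coprime to $C_{r+1}$. The two expressions for $y_r$ give

$$C_{r+1}P_{r-1}=C_rP_r .$$

So $C_r$ divides $P_{r-1}$, which is impossible by degree.

The sum of the components of $Q$ that change some $N_\alpha$ therefore has no one-body part. It is homogeneous, so it vanishes by Lemma 1.

If the one-magnon dispersion of $Q$ lies in the span of $1$ and $\varepsilon$, Lemma 1 puts $Q$ in the span of $N$ and $H$. An integrable $H$ therefore has a higher charge, and Theorem 2 applies. The reflection relation is now translation invariant, so the ladder containing chain $0$ is a finite subgroup of $\mathbb Z^{d-1}$. Such a subgroup is trivial, and every ladder is a single chain.

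The two-body phases of Lemma 3 can be chosen translation invariant, and the higher ones are then invariant by the uniqueness in Lemma 6. So $G$ is homogeneous. The restriction $Q|_\alpha$ of the higher charge shows that the single chain is integrable.

Finally, let $\tilde Q$ be any homogeneous charge, and subtract from $G^{-1}\tilde QG$ its restrictions to the single chains. The remainder commutes with $\sum_\alpha H|_\alpha$ and has no one-body part, so it is zero. This gives the stated list of charges. ∎

The eigenvalue problem of every integrable model in Theorem 1 now reduces to that of one chain, in the way found in [1,3]. Take finitely many chains and close them into rings of a large length $L$. Use (3) with $1\le j,l\le L$ and with $F$ continued periodically. This removes the phases (4) from all bonds except the closing bond of each chain, which retains

$$\exp i\Big(L\phi_\alpha-2\sum_\beta\theta_{\alpha\beta}N_\beta\Big).$$

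At fixed $N_\beta$ the energies are sums of single chain energies with these boundary twists.

Thus, within the class (2) and in every dimension $d\ge2$, twisting yields all homogeneous integrable models with nearest neighbour exchange. In particular, transverse exchange, an Ising coupling between chains, or any dependence of $|t_{x,e}|$ on another chain destroys all extra charges, however weak it is.

The condition that the amplitudes never vanish cannot be dropped. If a magnon may hop only when it has no neighbour before and after the hop, the number of adjacent pairs is conserved in any dimension. We have not treated chains with several exchange lengths and no transverse exchange, nor charges that are only quasi-local. Nor do we cover Hamiltonians or charges that change the magnetization, or charges without translation symmetry, which [8] does cover for its models.
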